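\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sh}{sh}

\title[Rumour Spreading in Every Graph]{A Latent Metric Determines the Speed of Rumour Spreading in Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We characterise the speed of push-pull rumour spreading in arbitrary graphs up to a logarithmic factor. Call a metric on the vertices \emph{stable} if, between any two vertices, the expected number of minimal ways to beat it is at most $1/2$. This is an explicit condition on sums of products of inverse degrees. Every stable metric is a lower bound on the median spreading times, and one stable metric is an upper bound for all pairs at once, up to a factor $O(\log n)$. This gives a necessary and sufficient condition for fast rumour spreading, and a deterministic quasi-polynomial $O(\log n)$-approximation of spreading times. At the polynomial scale the criterion simplifies: broadcasting is slow if and only if deleting a set of rarely used edges makes the diameter polynomial. We determine the optimal quantitative form of this equivalence.

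We also study Geometric Inhomogeneous Random Graphs over an arbitrary latent geometry, metric or not. Whenever the parameters lie in the fast or ultra-fast region found by Kaufmann, Lakis, Lengler, Ravi, Schaller and Sturm for Euclidean space, rumours spread fast or ultra-fast, respectively, in \emph{every} geometry.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In the synchronous push-pull protocol, one vertex of a graph initially knows a rumour. In every round each vertex calls a uniformly random neighbour. If either party to a call knew the rumour before the round, then both know it afterwards. As in~\cite{KLLRSS}, we speak of \emph{slow}, \emph{fast} and \emph{ultra-fast} spreading when the number of rounds is $n^{\Omega(1)}$, $(\log n)^{O(1)}$ and $O(\log\log n)$, respectively.

Which graphs spread rumours fast? Chierichetti, Lattanzi and Panconesi~\cite{CLP} sought a structural answer, with social networks in mind. The general answers known so far are sufficient conditions based on expansion. All vertices are informed in $O(\Phi^{-1}\log n)$ rounds if the conductance is $\Phi$~\cite{CGLP}, and there are bounds of a similar kind for vertex expansion~\cite{Gia} and, for partial spreading, weak conductance~\cite{CS}. These conditions are far from necessary. Moreover, social networks contain communities of small conductance~\cite{LLDM}.

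Models of social networks have therefore been treated one at a time. Spreading is ultra-fast in Chung-Lu graphs with power-law exponent $\tau\in(2,3)$~\cite{FPS}. Janssen and Mehrabian~\cite{JM} proved that it is slow in a spatial preferential attachment model, because geometrically long edges are rarely used. Kaufmann, Lakis, Lengler, Ravi, Schaller and Sturm~\cite{KLLRSS} found all three speeds in Euclidean Geometric Inhomogeneous Random Graphs (GIRGs), with transitions at $\tau=5/2$ and $\tau=\varphi+1$, where $\varphi$ is the golden ratio. They also showed that the slow regime disappears for one particular non-metric geometry. Their work raises two questions. What determines the speed in a graph that comes without a geometry? And what can happen in other geometries?

\paragraph{\textbf{Our contribution.}} We answer the first question by a min-max theorem which is valid in all graphs and loses a factor $O(\log n)$. For the second, we show that no geometry has a slower phase diagram than the Euclidean one. The statements use the following notions.

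\smallskip\noindent\textbf{Stable metrics.}
Let $\G=(\calV,\calE)$ be a connected graph on $n\ge2$ vertices. The \emph{rate} of an edge is
\[
c(ab)=\frac1{\deg(a)}+\frac1{\deg(b)}.
\]
This is the expected number of calls along $ab$ in one round. Think of a metric $\delta$ on $\calV$ as a guess for the spreading times. A traveller may move from $a$ to $b$ in time $\delta(a,b)$ for free, and tries to beat the guess by also using some calls.

\begin{defn}[Trips]\label{def:trip}
Let $\delta$ be an integer-valued metric on $\calV$. A \emph{contact} is a triple $(a,b,s)$ with $ab\in\calE$ and $s$ a positive integer. For an integer $t\ge0$, a \emph{$t$-trip from $x$ to $y$} is a sequence of $j\ge0$ contacts $(a_1,b_1,t_1),\dots,(a_j,b_j,t_j)$ such that
\[
\delta(b_i,a_{i+1})\le t_{i+1}-t_i-1\qquad(0\le i\le j),
\]
where $b_0=x$, $t_0=0$, $a_{j+1}=y$ and $t_{j+1}=t+1$. A trip is \emph{minimal} if no proper subsequence is a $t$-trip from $x$ to $y$. The \emph{weight} of a set or sequence of contacts is the product of their rates.
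\end{defn}

\begin{defn}[Stability]
For $k\in\{1,2,\dots,\infty\}$, let $Z^k_\delta(x,y,t)$ be the total weight of the minimal $t$-trips from $x$ to $y$ with at most $k$ contacts. The metric $\delta$ is \emph{$k$-stable} if
\[
Z^k_\delta(x,y,t)\le\tfrac12\qquad\text{whenever }t<\delta(x,y).
\]
It is \emph{stable} if it is $\infty$-stable.
\end{defn}

For example, the graph distance $d_\G$ is stable, because no trip beats it. At the other extreme, if all nonzero distances exceed $t$, then $Z^\infty_\delta$ is a union bound over timed paths. That bound is usually useless, since it counts every route through a well-connected region separately. Under a smaller metric such regions are crossed for free and cause no overcounting.

\smallskip\noindent\textbf{Barriers.}
The polynomial lower bounds of~\cite{JM,KLLRSS} rest on a simpler obstruction, which makes sense without any geometry.

\begin{defn}
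Let $2\le s\le n$. An \emph{$h$-barrier for size $s$} is a set $F\subseteq\calE$ of total rate $c(F):=\sum_{e\in F}c(e)\le\frac1{4h}$ such that some ball of radius $h$ in $\G-F$ has fewer than $s$ vertices. Let $\Lambda_s$ be the least positive integer $h$ for which there is no such barrier.
\end{defn}

All rates are at least $2/n$, so $\Lambda_s\le n$.

\smallskip\noindent\textbf{Arbitrary geometries.}
In the spirit of~\cite{BKL}, we retain from a geometry only the volumes of its balls.

\begin{defn}\label{def:girg}
A \emph{latent geometry} is a standard probability space $(\mathcal X,\mu)$ with a symmetric measurable function $V\colon\mathcal X^2\to[0,1]$ such that $\mu\{y:V(x,y)\le t\}=t$ for all $x\in\mathcal X$ and $t\in[0,1]$. Fix $2<\tau<3$, $\alpha>1$ and $0<\theta_1\le\theta_2\le1$. The vertices of a \emph{GIRG} over this geometry have positions $x_v$ that form a Poisson process of intensity $n\mu$, and i.i.d.\ weights $W_v$ with density $\Theta(w^{-\tau})$ on $[1,\infty)$. Each pair $u,v$ is joined independently, with a probability $p(x_u,x_v,W_u,W_v)$ that lies between $\theta_1$ and $\theta_2$ times
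\[
\min\Bigl\{1,\frac{W_uW_v}{nV(x_u,x_v)}\Bigr\}^{\alpha}.
\]
\end{defn}

Any translation-invariant distance function on a torus with continuous volume function gives an example: let $V(x,y)$ be the volume of the smallest ball around $x$ that contains $y$. This covers both geometries of~\cite{KLLRSS}. In general we assume neither a triangle inequality nor translation invariance, and the geometry may change with $n$.

\paragraph{\textbf{Related techniques.}} The Park--Pham theorem~\cite{PP}, which followed its fractional version~\cite{FKNP}, says that every threshold is explained up to a logarithm by \emph{some} union bound. It does not say which one. We identify such a union bound for rumour spreading. It is described by $\binom n2$ integers, and up to constants it can be checked on sets of $O(\log n)$ contacts. Bell's version~\cite{Bell} of the Park--Pham theorem is the one substantial result that our proofs import. Truncating path counts once they exceed one is familiar from lower bounds in specific spatial models~\cite{GGM,KLLRSS}.

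The barrier theorem is a length-bounded relative of Karger's sampling theorem~\cite{Kar}, and it exposes edges in layers as in~\cite{GK}. Chuzhoy, Parter and Tan~\cite{CPT} bound the diameter of a random subgraph in terms of edge connectivity and diameter, with a bound that is at least exponential in the latter. For GIRGs, we use the same kinds of long edges and the same zigzag pattern of weights as~\cite{KLLRSS}, whose hierarchies go back to Biskup~\cite{Bis}. Their constructions work with Euclidean boxes, so the analysis has to be replaced.

\paragraph{\textbf{Notation and Terminology.}} We write $T(x,y)$ for the round in which $y$ learns a rumour started at $x$. The same calls are used for all $x$. The median $\med T(x,y)$ is the least $t$ with $\pr[T(x,y)\le t]>1/2$. Let $T_s$ be the least $t$ such that, from every starting vertex, at least $s$ vertices are informed after $t$ rounds with probability at least $1/2$. Thus $T_n$ is the broadcast time. Balls are closed, logarithms are natural, and whp means with probability $1-o(1)$.

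\paragraph{\textbf{Some useful properties of GIRGs.}} Put $\Vol=n\mu$ and $B_r(x)=\{y:nV(x,y)\le r\}$, so that $\Vol B_r(x)=r$ for $r\le n$. Densities of Poisson processes refer to $\Vol$. A vertex is in \emph{class $w$} if its weight lies in $[w,2w)$. These vertices have density $\Theta(w^{1-\tau})$. Definition~\ref{def:girg} immediately gives the following facts, with constants that do not depend on the geometry.
\begin{enumerate}
\item[(P1)] Vertices of weights at least $w$ and $w'$, at positions $x$ and $y\in B_r(x)$, are adjacent with probability at least $\theta_1\min\{1,ww'/r\}^\alpha$.
\item[(P2)] The neighbours of an added vertex of weight $w$ form a Poisson process. In expectation, $O(wK^{2-\tau})$ of them have weight at least $K\ge1$, and $\Omega(\min\{n,wK\}K^{1-\tau})$ are in class $K$.
\end{enumerate}
Expected numbers of configurations, and union bounds over vertices, are computed with the Mecke formula.

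\paragraph{\textbf{Outline of the paper.}} Section~\ref{sec:results} states the theorems. Section~\ref{sec:tools} explains the ideas and provides two tools. Sections~\ref{sec:stable} and~\ref{sec:slow} treat arbitrary graphs, and Sections~\ref{sec:ultra} and~\ref{sec:fast} treat GIRGs.

\section{Results}\label{sec:results}

Our main theorem says that stable metrics are the only reason for a rumour to be late.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds in every connected graph on $n\ge2$ vertices.
\begin{enumerate}
\item[(i)] For every stable metric $\delta$, all vertices $x,y$ and every integer $\theta\ge1$,
\[
\pr\bigl[T(x,y)<\delta(x,y)/\theta\bigr]\le\frac1{2\theta}.
\]
\item[(ii)] There is a stable metric $\delta$ such that, with probability at least $1-n^{-2}$, we have $T(x,y)\le C\delta(x,y)\log n$ for all $x,y$.
\end{enumerate}
In particular,
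\[
\max_{\delta\text{ stable}}\delta(x,y)\ \le\ \med T(x,y)\ \le\ C\log n\cdot\max_{\delta\text{ stable}}\delta(x,y).
\]
\end{thm}

Hence broadcasting is fast if and only if all stable metrics have polylogarithmic diameter. The theorem also covers partial spreading. For the metric in (ii), the set informed after $t$ rounds whp contains the ball of radius $t/(C\log n)$ around the source. In expectation it contains at most a $\frac1{2\theta}$ fraction of the vertices outside the ball of radius $\theta t$. The logarithm in (ii) is necessary. In two equal stars whose centres are joined by an edge, all medians are $O(n)$, but that edge stays unused for $\Omega(n\log n)$ rounds with probability at least $1/n$.

The proof is constructive, and short trips are enough.

\begin{thm}\label{thm:alg}
For every integer $k\ge1$, a deterministic algorithm computes in time $n^{O(k)}$ a $k$-stable metric $\delta$ with
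\[
\frac{\delta(x,y)}{5n^{3/k}}\le\med T(x,y)\le C\delta(x,y)\log n\qquad\text{for all }x,y.
\]
Thus median spreading times can be approximated deterministically within a factor $O(n^{\eps})$ in polynomial time for each $\eps>0$, and within a factor $O(\log n)$ in time $n^{O(\log n)}$.
\end{thm}

To separate polynomial from subpolynomial broadcast times, one only needs barriers.

\begin{thm}\label{thm:barrier}
There is an absolute constant $C$ such that in every connected graph and for all $2\le s\le n$,
\[
\Lambda_s\ \le\ T_s\ \le\ C\Lambda_s^3\log^2n\cdot\exp\sqrt{2\log s\cdot\log(10\Lambda_s)}.
\]
\end{thm}

So the argument of Janssen and Mehrabian is complete: whenever broadcasting is slow, it proves this for a suitable choice of ``long'' edges. There is also a dual form, in which pairs of vertices are routed one at a time.

\begin{cor}\label{cor:flow}
For a sequence of connected $n$-vertex graphs, the following are equivalent.
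\begin{enumerate}
\item[(a)] $T_n=n^{o(1)}$.
\item[(b)] $\Lambda_n=n^{o(1)}$.
\item[(c)] For some integer $h=n^{o(1)}$, any two vertices are joined by a random path of length at most $h$ that contains each edge $e$ with probability at most $h\,c(e)$.
\end{enumerate}
\end{cor}

The exponential term in Theorem~\ref{thm:barrier} is optimal, including the constant $2$. To see this, take for instance $h=\lceil e^{\sqrt{\log n}}\rceil$ in the next theorem.

\begin{thm}\label{thm:sharp}
For all large $n$ and all integers $h\ge\log n$, there is a connected $n$-vertex graph with $\Lambda_n\le h\log^2n$ and $T_n\ge h^{-5}\exp\sqrt{2\log n\cdot\log h}$.
\end{thm}

We turn to GIRGs. In the last two theorems, the constants and the error terms are uniform over all latent geometries.

\begin{thm}\label{thm:ultra}
Assume that $\tau<\frac52$ or $\alpha<\frac1{\tau-2}$. There is a constant $C$ such that the following holds for two uniformly random vertices $u,v$ of a GIRG over any latent geometry. Whp, either $u$ and $v$ lie in different components or $T(u,v)\le C\log\log n$.
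\end{thm}

\begin{thm}\label{thm:fast}
Assume that $\tau<\varphi+1$ or $\alpha<\frac{\tau-1}{\tau-2}$. There is a constant $C$ such that whp a GIRG over any latent geometry has at most one component with more than $(\log n)^C$ vertices, and the broadcast time of this component is at most $(\log n)^C$.
\end{thm}

By~\cite{KLLRSS}, informing a constant fraction of a Euclidean GIRG takes $\Omega(\log n/\log\log n)$ rounds if $\tau>\frac52$ and $\alpha>\frac1{\tau-2}$, and $n^{\Omega(1)}$ rounds if $\tau>\varphi+1$ and $\alpha>\frac{\tau-1}{\tau-2}$. So neither parameter range can be enlarged, except possibly by its boundary. We do not optimise $C$, for which~\cite{KLLRSS} gives explicit values in the Euclidean case. On the other hand, Theorem~\ref{thm:fast} informs the entire giant component from every starting vertex.

\section{Proof Outlines}\label{sec:tools}

\paragraph{\textbf{Stable metrics.}} The lower bound is a union bound over minimal trips. For the upper bound, we start from a metric that is clearly too large and repair violations of stability one at a time, always taking one of shortest duration. The key observation is that the pieces of a minimal trip are minimal trips of shorter duration. For these there is no violation, so their total weight is at most one. It follows that no set of contacts is overrepresented among the violating trips, and hence one of them really occurs when the protocol is sped up by a factor $O(\log n)$. The sequence of repairs is deterministic, so one run of the protocol justifies all of them. This is why the logarithm is lost only once, however deeply the repairs are nested.

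\paragraph{\textbf{Slow regime.}} We partition the graph into cells of small passage time and reveal fresh edges. If few cells can then be reached from a vertex in $h$ hops, the edges that would have led further must have small total rate, and so they form a barrier. Without barriers, the cells grow. The matching examples contain many parallel paths that carry a large flow together, although each of them is very unlikely to be traversed quickly.

\paragraph{\textbf{Ultra-fast regime.}} We connect a hub to a much heavier one through a fixed sequence of weight classes. The expected number of such routes is the same in all geometries. Geometry matters only when two routes close a cycle, and we bound each cycle by dropping the constraint on its longest edge. As with stable metrics, it is enough that all pieces with fixed ends have expected count at most one.

\paragraph{\textbf{Fast regime.}} We grow cells again. A cell of size $s$ sends out usable edges that are spread over a volume much larger than $s$. Whatever the geometry, they cannot all end in a small set.

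\paragraph{\textbf{Two standard tools.}} The first tool compares the protocol with first passage percolation; see~\cite{ACMW} for the asynchronous counterpart. Let $\xi_e$ be independent exponential variables with rates $c(e)$, and let $d_\xi$ be the shortest-path metric with edge lengths $\lceil\xi_e\rceil$.

\begin{lemma}\label{lem:poisson}
Group the rounds into \emph{steps} of $\beta\ge6$ rounds, and let $H\ge1$ be an integer. There are independent Poisson variables $N_{e,s}$ with means $\beta c(e)/6$ such that, except with probability $nH2^{-\beta}$, the edge $e$ is used in step $s$ whenever $s\le H$ and $N_{e,s}>0$. Moreover, for each starting vertex there is a coupling in which, up to the same error, the $d_\xi$-ball of radius $H$ around it is informed after $H$ steps.
\end{lemma}
\begin{proof}
In each step, let every vertex draw an infinite i.i.d.\ sequence of neighbours, whose first $\beta$ terms are its calls. Mark an initial segment whose length is independent and Poisson with mean $\beta/6$. The length exceeds $\beta$ with probability at most $(e/6)^\beta\le2^{-\beta}$. Let $N_{e,s}$ count the marks on $e$ in step $s$. These variables are independent by Poisson splitting.

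Now let the rumour advance only along marked edges, by one edge per step. Each edge leaving the informed set then transmits in the next step independently, with probability at least $1-e^{-c(e)}$. By memorylessness, $d_\xi$-balls grow by the same rule with probability exactly $1-e^{-c(e)}$.
\end{proof}

\begin{lemma}\label{lem:cells}
Consider a finite metric space, with infinite distances allowed, in which every ball of radius $R$ has at least $m$ points. It has a partition into \emph{cells} of diameter at most $4R$ with at least $m$ points each.
\end{lemma}
\begin{proof}
Take a maximal set of centres with pairwise distances greater than $2R$, and assign every point to a nearest centre. A cell contains the $R$-ball around its centre and is contained in the $2R$-ball.
\end{proof}

\section{Stable metrics in arbitrary graphs}\label{sec:stable}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:alg}. If $t\ge\delta(x,y)$, then the empty sequence is a $t$-trip from $x$ to $y$, and it is the only minimal one. Therefore
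\begin{equation}\label{eq:free}
Z^k_\delta(x,y,t)=1\qquad\text{for }t\ge\delta(x,y).
\end{equation}

\begin{lemma}\label{lem:pieces}
Consider a minimal trip, written as in Definition~\ref{def:trip}, and let $0\le i<i'\le j+1$. The contacts with indices strictly between $i$ and $i'$, with their times reduced by $t_i$, form a minimal $(t_{i'}-t_i-1)$-trip from $b_i$ to $a_{i'}$.
\end{lemma}
\begin{proof}
The inequalities required of the piece are among those of the whole trip. If a proper subsequence of the piece were also a trip with these ends and this duration, then substituting it for the piece would contradict the minimality of the whole.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
Let $\delta$ be $k$-stable and let $\theta\ge1$ be an integer. Then
\[
\pr[\theta\,T(x,y)<\delta(x,y)]\le\frac1{2\theta}+\frac{n\,\delta(x,y)}{2\theta^k},
\]
where the second term is omitted if $k=\infty$.
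\end{lemma}
\begin{proof}
We may assume $x\ne y$. Put $t=\delta(x,y)-1$. Give each call of round $r$ an independent uniform time stamp in $\{\theta(r-1)+1,\dots,\theta r\}$. A contact $(a,b,s)$ is \emph{realised} if some call along $ab$ has stamp $s$. This has probability at most $c(ab)/\theta$. Different rounds are independent. So $j$ given contacts that belong to different rounds are all realised with probability at most $\theta^{-j}$ times their weight.

Suppose that $\theta\,T(x,y)\le t$. The calls that carry the rumour from $x$ to $y$ lie in different rounds, and with their stamps they form a $t$-trip. Some subsequence is a minimal $t$-trip. It is nonempty because $t<\delta(x,y)$. By stability, the probability that such a trip with at most $k$ contacts is realised is at most $1/(2\theta)$.

If the minimal trip has more than $k$ contacts, then by Lemma~\ref{lem:pieces} its first $k$ contacts form a minimal $t'$-trip from $x$ to some vertex $z$, where $t'<t$. This trip is nonempty, so $t'<\delta(x,z)$. There are at most $nt$ choices of $(z,t')$, and by stability each contributes at most $\theta^{-k}/2$.
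\end{proof}

\subsection{Constructing a stable metric}

Fix $k\le\infty$, and start with $\delta=n\cdot d_\G$. While $\delta$ is not $k$-stable, perform the following \emph{repair}. Among the triples with $t<\delta(x,y)$ and $Z^k_\delta(x,y,t)>1/2$, choose one with the smallest $t$. Record the family $\calF$ of trips counted by $Z^k_\delta(x,y,t)$. Then replace $\delta$ by
\begin{equation}\label{eq:repair}
\delta'(u,v)=\min\bigl\{\delta(u,v),\ \delta(u,x)+t+\delta(y,v),\ \delta(u,y)+t+\delta(x,v)\bigr\}.
\end{equation}
There are no $0$-trips between distinct vertices, so $t\ge1$ and $\delta'$ is again an integer-valued metric. All distances start below $n^2$, none increases, and $\delta(x,y)$ decreases. Hence the procedure ends after at most $n^4$ repairs, with a $k$-stable metric. From now on we identify a trip with its set of contacts.

\begin{lemma}\label{lem:spread}
Let $\calF$ be a recorded family and $S$ a nonempty set of contacts. The total weight of the trips in $\calF$ that contain $S$ is at most the weight of $S$.
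\end{lemma}
\begin{proof}
Let $\delta$ and $(x,y,t)$ belong to the repair in which $\calF$ was recorded. By the choice of $t$ and by~\eqref{eq:free}, we have $Z^k_\delta(u,v,t')\le1$ for all $u,v$ and all $t'<t$. Removing $S$ from a trip that contains it leaves $|S|+1$ possibly empty pieces. Their ends and durations are determined by $S$, and all durations are less than $t$. By Lemma~\ref{lem:pieces}, each piece is a minimal trip with at most $k$ contacts. So the sum in question is at most the weight of $S$ times a product of $|S|+1$ factors, each at most one.
\end{proof}

\subsection{The upper bound}

A family $\mathcal H$ of subsets of a finite set is \emph{$q$-small} if there is a family $\mathcal S$ with $\sum_{S\in\mathcal S}q^{|S|}\le1/2$ such that every member of $\mathcal H$ contains a member of $\mathcal S$.

\begin{thm}[Bell~\cite{Bell}]\label{thm:bell}
Let $\ell\ge2$ and $q,\eps\in(0,1)$. Suppose that $\mathcal H$ is not $q$-small and that its members have size at most $\ell$. If every element of the ground set is selected independently with probability $p\ge48q\log_2(\ell/\eps)$, then the selected set contains a member of $\mathcal H$ with probability at least $1-\eps$.
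\end{thm}

\begin{lemma}\label{lem:upper}
Let $\delta$ be the output of the procedure, for any $k\le\infty$. With probability at least $1-n^{-2}$, we have $T(x,y)\le C\delta(x,y)\log n$ for all $x,y$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:poisson} with $H=n^2$ and $\beta=\lceil C_0\log n\rceil$, for a large constant $C_0$. Give each of the $N_{e,s}$ marks an independent uniform orientation of $e$. Say that the contact $(a,b,s)$ \emph{occurs} if $ab$ has a mark in step $s$ that is oriented from $a$ to $b$.

We claim that, for each recorded family $\calF$, all contacts of some trip in $\calF$ occur with probability at least $1-n^{-12}$. Let $1/q$ be a large multiple of $n!$. Replace each contact on an edge $e$ by $c(e)/q$ copies, and send each mark to a uniformly random copy of its contact. The copies are then hit independently, each with probability $1-e^{-\beta q/12}\ge\beta q/13$. Let $\mathcal H$ consist of the sets obtained by taking a trip in $\calF$ and one copy of each of its contacts.

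Choose a random member of $\mathcal H$ by picking the trip with probability proportional to its weight, and the copies uniformly. The total weight of $\calF$ exceeds $1/2$. By Lemma~\ref{lem:spread}, any given set $S$ of copies is therefore contained in the random member with probability less than $2q^{|S|}$. This is also true for $S=\emptyset$. If every member of $\mathcal H$ contains a member of $\mathcal S$, it follows that $1<2\sum_{S\in\mathcal S}q^{|S|}$. So $\mathcal H$ is not $q$-small, and Theorem~\ref{thm:bell} with $\ell=n^2$ and $\eps=n^{-12}$ proves the claim.

The law of the occurring contacts is invariant under time shifts and under the reversal $(a,b,s)\mapsto(b,a,t+1-s)$, which turns $t$-trips from $x$ to $y$ into $t$-trips from $y$ to $x$. Moreover, an edge has no mark in $n$ given steps with probability at most $e^{-\beta/3}$. Hence the following statements hold together, except with probability $n^32^{-\beta}+n^4e^{-\beta/3}+2n^6\cdot n^{-12}\le n^{-2}$.
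\begin{enumerate}
\item In each of the first $H$ steps, every marked edge is used.
\item Every edge is marked in every interval of $n$ steps within $[1,H]$.
\item For every recorded family, of duration $t$, and for its reversal, and for every shift by $0\le s\le H-t$, all contacts of some shifted trip occur.
\end{enumerate}

The rest is deterministic. Call a metric $\delta$ \emph{safe} if, whenever $s\ge0$ and $s+\delta(u,v)\le H$, every rumour known to $u$ after step $s$ is known to $v$ after step $s+\delta(u,v)$. The initial metric is safe by (1) and (2). Suppose that $\delta$ is safe before the repair of $(x,y,t)$, and that $x$ knows a rumour after step $s\le H-t$. Follow the trip provided by (3). If $b_i$ knows the rumour after step $s+t_i$, then $a_{i+1}$ knows it after step $s+t_{i+1}-1$, by safety. If $i<j$, the next contact then informs $b_{i+1}$ in step $s+t_{i+1}$. Thus $y$ knows the rumour after step $s+t$. The reversed family gives the same from $y$ to $x$. By concatenation, the metric~\eqref{eq:repair} is safe.

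So the output is safe. Its distances are at most $H$, which gives $T(x,y)\le\beta\delta(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alg}]
Theorem~\ref{thm:main} is Lemmas~\ref{lem:lower} and~\ref{lem:upper} with $k=\infty$. For finite $k$, there are at most $n^4$ relevant contacts. So each repair can be carried out in time $n^{O(k)}$ by enumerating all sequences of at most $k$ contacts and their subsequences. The upper bound in Theorem~\ref{thm:alg} is Lemma~\ref{lem:upper}. For the lower bound, take $\theta=\lceil4n^{3/k}\rceil$ in Lemma~\ref{lem:lower}. As $\delta\le n^2$, the probability there is at most $1/4$.
\end{proof}

\section{Slow regime in arbitrary graphs}\label{sec:slow}

\subsection{Barriers are the only obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
If $F$ is an $h$-barrier, then with probability at least $3/4$ none of its edges is used in the first $h$ rounds. A rumour started at the centre of the small ball then stays in that ball, so $T_s>h$. Since also $T_s\ge1$, we get $T_s\ge\Lambda_s$.

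For the upper bound, put $h=\Lambda_s$, $b=10h$ and $\lambda=\lceil56h\log n\rceil$. Realise $\xi_e$ as the first point of a Poisson process of rate $c(e)$. For $i\ge1$, let $E_i$ be the set of edges that have a point in $(\lambda b^{i-1},\lambda b^i]$. These sets are independent. Let $d_i$ be the shortest-path metric on $E_1\cup\dots\cup E_i$ in which an edge of $E_j$ may be crossed at cost $\lambda b^j$. Then $d_\xi\le d_i\le d_{i-1}$. Set
\[
R_i=\lambda b^{i+1},\qquad m_i=b^{i(i+1)/2}.
\]
We show by induction that every $d_i$-ball of radius $R_i$ has at least $\min\{m_i,s\}$ vertices, where the $i$-th induction step fails with probability at most $n^{-4b^i}$. The case $i=0$ is trivial, and so is the step if $m_{i-1}\ge s$.

Otherwise, condition on $E_1,\dots,E_{i-1}$. By Lemma~\ref{lem:cells}, partition $\calV$ into cells of size at least $m_{i-1}$ and $d_{i-1}$-diameter at most $4R_{i-1}$. A \emph{chain} is a sequence $A_0\subseteq\dots\subseteq A_h$ of unions of cells in which $A_h$ consists of fewer than $b^i$ cells. Its \emph{boundary} is the set of edges that join $A_j$ to $\calV\setminus A_{j+1}$ for some $j<h$. A chain is determined by its cells and the index at which each first appears. So there are at most $(n(h+1)+1)^{b^i}\le n^{3b^i}$ chains. A set of edges of total rate more than $\frac1{4h}$ is disjoint from $E_i$ with probability at most $\exp(-\lambda b^i/(8h))\le n^{-7b^i}$. Hence, except with probability $n^{-4b^i}$, every boundary that is disjoint from $E_i$ has total rate at most $\frac1{4h}$.

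Assume this, and let $u$ be any vertex. Let $A_0$ be its cell. Obtain $A_{j+1}$ from $A_j$ by adding all cells joined to $A_j$ by an edge of $E_i$. Every vertex of $A_h$ is within $d_i$-distance
\[
4(h+1)R_{i-1}+h\lambda b^i\le R_i
\]
of $u$. If $A_h$ has at least $b^i$ cells, then $|A_h|\ge b^im_{i-1}=m_i$. If not, we have built a chain whose boundary $F$ is disjoint from $E_i$, so $c(F)\le\frac1{4h}$. In $\G-F$, the ball of radius $h$ around $u$ lies in $A_h$. As $F$ is not a barrier, $|A_h|\ge s$. This completes the induction.

For $k=\lceil\sqrt{2\log s/\log b}\,\rceil$ we have $m_k\ge s$ and $R_k\le\lambda b^2\exp\sqrt{2\log s\log b}$. This is polynomial in $n$. Lemma~\ref{lem:poisson} with $H=R_k$ and a suitable $\beta=O(\log n)$ now gives $T_s\le\beta R_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Theorem~\ref{thm:barrier} shows that (b) implies (a). Assume (a), and condition on the event $T(x,y)\le T_n$, which has probability at least $1/2$. The path that carries the rumour has length at most $T_n$ and contains $e$ with probability at most $2T_nc(e)$. This gives (c). If (c) holds and $c(F)\le\frac1{4h}$, then each random path avoids $F$ with positive probability. So $\G-F$ has diameter at most $h$, which gives (b).
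\end{proof}

\subsection{The bound is optimal}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\ell=\lceil\log n\rceil\le h$ and $k=\lfloor\sqrt{2\log n/\log h}\rfloor-4$. If $k\le0$, a star has the required properties. Otherwise we define graphs $\Gamma_0,\dots,\Gamma_k$, each with two terminals called \emph{tail} and \emph{head}. The graph $\Gamma_0$ is a path with two edges between its terminals. In $\Gamma_j$ for $j\ge1$, tail and head are joined by $h^j$ internally disjoint paths with $\ell$ inner vertices each, called \emph{lanes}. Every inner vertex $z$ of a lane receives $h^j$ pendant leaves. It also receives its own \emph{tether}, which is a series of $h$ new copies of $\Gamma_{j-1}$, glued head to tail, leading from the tail of $\Gamma_j$ to $z$.

The number $n_j$ of vertices of $\Gamma_j$ satisfies $h^j\le n_j\le2+\ell h^j(h^j+hn_{j-1})\le h^{j+3}n_{j-1}$. Hence $n_k\le h^{(k+4)^2/2}\le n$. Our graph is $\Gamma_k$, padded to $n$ vertices by leaves at its tail. In any copy of $\Gamma_j$ with $j\ge1$, the inner lane vertices have degree $h^j+h^{j-1}+2$, and the terminals have degree at least $h^j$. So its lane edges have rates between $h^{-j}/3$ and $2h^{-j}$. Pendant edges and edges in copies of $\Gamma_0$ have rate at least $1/2$.

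Delete any set $F$ with $c(F)<1/3$. It contains only lane edges, and in every copy of $\Gamma_j$ with $j\ge1$ it leaves some lane intact. So the terminals of every copy remain within distance $\ell+1$. By following tethers and using induction, every vertex of a copy of $\Gamma_j$ remains within distance $jh(\ell+1)+2$ of its tail. The diameter is thus at most $2kh(\ell+1)+4$. As $k\le\sqrt{2\log n}$, we get $\Lambda_n\le h\log^2n$.

A given lane of a copy of $\Gamma_j$ can be traversed in a given direction, by calls in increasing rounds within a given window of $h^j$ rounds, with probability at most
\[
\binom{h^j}{\ell+1}(2h^{-j})^{\ell+1}\le\frac{2^{\ell+1}}{(\ell+1)!}=n^{-\omega(1)}.
\]
So whp this happens for no lane, no direction, and no window that starts in the first $h^k\le n$ rounds. Inside a copy of $\Gamma_j$, a simple path between the terminals is either a lane or runs through a complete tether, according to which edge it uses at the tail. In the second case it crosses $h$ copies of $\Gamma_{j-1}$ in succession. By induction, during the first $h^k$ rounds every crossing of a copy of $\Gamma_j$ takes at least $h^j$ rounds. Therefore $T_n\ge h^k\ge h^{-5}\exp\sqrt{2\log n\log h}$.
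\end{proof}

\section{Ultra-fast regime in arbitrary geometries}\label{sec:ultra}

We begin with a second moment estimate that holds in every geometry. Let $P_0$ consist of one fixed point, and let $P_1,\dots,P_m$ be independent Poisson processes on $\mathcal X$ with constant densities $\rho_1,\dots,\rho_m$. \emph{Link} each pair $y\in P_{l-1}$, $y'\in P_l\cap B_{r_l}(y)$ independently with probability $q_l$, where $r_l\le n$. A \emph{route} is a sequence in $P_0\times\dots\times P_m$ whose consecutive points are linked. Put
\[
M_j=\prod_{l=1}^j\rho_lr_lq_l,\qquad
\Xi_{ij}=\frac{\prod_{i<l\le j}r_lq_l\ \prod_{i<l<j}\rho_l}{\max_{i<l\le j}r_l}.
\]

\begin{lemma}\label{lem:routes}
Suppose that $\Xi_{ij}\le1$ whenever $0\le i\le j-2\le m-2$, and that $M_1,\dots,M_m\ge K$. With probability $1-O(2^m/K)$, at least $M_m/(4K)$ points of $P_m$ are ends of routes.
\end{lemma}
\begin{proof}
The number $N$ of routes has mean $M_m$. Between given points of $P_i$ and $P_j$, the expected number of linked sequences is at most $\Xi_{ij}$. To see this, drop the ball constraint with the largest $r_l$, and integrate over the two remaining paths.

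Classify ordered pairs of routes by the set $I\subseteq\{1,\dots,m\}$ of indices at which they agree. The class $I=\emptyset$ has expected size $M_m^2$. Otherwise let $j=\max I$. Up to index $j$, the first route contributes a factor $M_j$. On that stretch the second route differs from it only by detours between common points, and each detour contributes a factor at most one. After index $j$, each route contributes $M_m/M_j$. So the class has expected size at most $M_m^2/M_j$.

It follows that $\operatorname{Var}N\le2^mM_m^2/K$. It also follows that the number $Q$ of ordered pairs with a common end has mean at most $2^mM_m$. With the stated probability, $N\ge M_m/2$ and $Q\le KM_m$. By Cauchy--Schwarz, there are at least $N^2/Q$ distinct ends.
\end{proof}

\paragraph{\textbf{One weight-increasing stage.}} In Case A, where $\tau<5/2$, fix $\chi\in(\tau-2,1/2)$. In Case B, where $\alpha<1/(\tau-2)$, fix $\chi\in(\tau-2,1/\alpha)$. Choose $\gamma>0$ with $(1+\gamma)(\tau-2)<\chi$. A stage at scale $w$ starts at a vertex of weight at least $w$ and passes through the classes $w^{b_1},\dots,w^{b_{m+1}}$. We set $b_0=1$ and $b_{m+1}=1+\gamma$. For a small $\eps>0$, let
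\[
r_{m+1}=w^{1+\gamma+\chi},\qquad\rho_{m+1}=w^{-(\tau-1)(1+\gamma)-\eps}.
\]
In Case A, put $\chi_l=2^{1-l}\chi$, fix an even $m\ge2$ with $\chi_m<1-2\chi$, and set
\begin{gather*}
(b_1,\dots,b_m)=(\chi_2,\chi_4,\dots,\chi_m,\chi_{m-1},\dots,\chi_3,\chi_1),\\
r_l=w^{b_{l-1}+b_l},\quad q_l=w^{-\min\{b_{l-1},b_l\}-2\eps}\quad(l\le m+1),\qquad\rho_l=w^{-3b_l/2}\quad(l\le m).
\end{gather*}
In Case B, set $m=1$, $b_1=\eps$, $r_1=w$, $\rho_1=w^{-2\eps}$, $q_1=w^{-3\eps}$ and $q_2=w^{-\alpha\chi-3\eps}$. In both cases $r_{m+1}$ is the largest of the $r_l$.

\begin{lemma}\label{lem:param}
If $\eps$ is small enough, there is $\kappa>0$ such that for all $w\ge1$ the condition on $\Xi$ in Lemma~\ref{lem:routes} holds, and
\[
M_1,\dots,M_m\ge w^\kappa,\qquad M_mq_{m+1}\ge w^{2\kappa},\qquad\rho_{m+1}r_{m+1}\ge w^\kappa.
\]
\end{lemma}
\begin{proof}
The last exponent is $\chi-(1+\gamma)(\tau-2)-\eps>0$. In Case B the condition on $\Xi$ is empty, $M_1=w^{1-5\eps}$, and $M_1q_2=w^{1-\alpha\chi-8\eps}$.

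In Case A we may compute with $\eps=0$, since a positive $\eps$ decreases $\Xi_{ij}$ and changes the other exponents by $O(m\eps)$. The sequence $b_0,\dots,b_m$ first decreases and then increases. Hence $\sum_{i<l\le j}\max\{b_{l-1},b_l\}=b_i+\dots+b_j-b_*$, where $b_*=\min\{b_i,\dots,b_j\}$. So the exponent of $M_j$ is
\[
1-\min_{l\le j}b_l-\tfrac12(b_1+\dots+b_j)\ge1-\tfrac32\chi>0,
\]
and that of $M_mq_{m+1}$ is $1-2\chi-\chi_m/2>0$.

For $\Xi_{ij}$, let $b$ be the smaller of $b_i,b_j$, and let $b'$ be the entry of the segment next to the larger one. Bounding $\max r_l$ from below by the link at the larger end, the exponent of $\Xi_{ij}$ is at most
\[
b-b'-b_*-\tfrac12\sum_{i<l<j}b_l.
\]
If the segment is monotone, then $b=b_*$ and this is negative. Otherwise $b_*=\chi_m$ and $b=\chi_p$ for some $p<m$. The interior of the segment then contains $\chi_{p+1},\dots,\chi_m$, whose sum is $\chi_p-\chi_m$, and $b'\ge\chi_{p+1}$. So the exponent is at most $\chi_p/2-\chi_m-(\chi_p-\chi_m)/2<0$.
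\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
We use an integer $L$ that depends only on the parameters above. We then choose large constants $w_*$, $M$ and $i_0$, in this order, and finally let $n\to\infty$. The failure probability can be made arbitrarily small by these three constants, while the time bound will not depend on them.

\smallskip\noindent\textbf{Scales and layers.}
Define $w_0<\dots<w_J$ by $w_J=n^{1/(1+\gamma+\chi)}$, $w_{i+1}=w_i^{1+\gamma}$ and $w_*\le w_0<w_*^{1+\gamma}$. Then $J\le\log\log n/\log(1+\gamma)$. Stage $i$ has scale $w_i$, so that $r_{m+1}=n$ in stage $J$. Call a vertex \emph{light} if its weight is less than $w_0$, and \emph{heavy} otherwise. Put each heavy vertex into one layer $(i,l)$, where $i\ge0$ and $1\le l\le m+1$, chosen with probability $2^{-i-1}/(m+1)$.

For $i_0\le i\le J$, thin the vertices of class $w_i^{b_l}$ in layer $(i,l)$ to a Poisson process $P_{i,l}$ of density exactly $\rho_l$. For $i<i_0$ do this only for $l=m+1$. These classes are heavy if $i_0$ is large. The thinning is possible for large $w_*$, because $\rho_l$ is smaller than $w_i^{(1-\tau)b_l}$ by a fixed power of $w_i$, and $w_i$ grows doubly exponentially. The \emph{summit} is a uniformly random point of $P_{J,m+1}$. It exists whp by Lemma~\ref{lem:param}.

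\smallskip\noindent\textbf{Calls and links.}
Group the rounds into steps of $L$ rounds. For every step and every ordered pair $(y,y')$ of vertices, take an independent Poisson clock of rate one. In that step, the calls of $y$ are given by the first $L$ rings among the clocks $(y,y')$ with $y'$ adjacent to $y$. These calls are independent and uniform, as required.

Put $t_0=\lceil\log\log n\rceil$ and $D=(m+1)(J+1)$. The \emph{forward schedule} assigns link $l$ of stage $i$ to step $t_0+(m+1)i+l$. The \emph{backward schedule} assigns it to step $t_0+2D+1-(m+1)i-l$. We carry out the following argument for $u$ and the forward schedule. It applies equally to $v$ and the backward schedule, with the same summit.

Consider link $l$ of a stage $i\ge i_0$, and put $b=\min\{b_{l-1},b_l\}$. The \emph{caller} is the endpoint with exponent $b$, and its \emph{window} is $[0,w_i^{-b-\eps}]$. The starting vertex of a stage is never a caller in that stage. A link requires an edge, and a ring of the caller's clock for the other endpoint within the window of the scheduled step. By (P1), this has probability at least $q_l$ for pairs that satisfy the ball constraint. We discard links independently so that the probability is exactly $q_l$. A stage $i<i_0$ consists of a single link to $P_{i,m+1}$, with $r=w_i^{2+\gamma}$ and probability $\theta_1$, which only requires an edge.

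\smallskip\noindent\textbf{Most heavy vertices are good.}
Call a heavy vertex $z$ \emph{good} if a sequence of links through other vertices leads from $z$ through the stages $0,\dots,J$ to the summit. This does not depend on the light vertices. Add a heavy vertex $z$ with any position and weight, and run the stages in order. Each uses fresh layers.

In a stage $i<i_0$, the number of links is Poisson with mean at least $\theta_1w_i^\kappa$. For $i\ge i_0$, write $q=q_{m+1}$ and $r=r_{m+1}$. Lemmas~\ref{lem:routes} and~\ref{lem:param} give at least $w_i^\kappa/(4q)$ ends of routes in $P_{i,m}$, with probability $1-O(w_i^{-\kappa})$. If $i=J$, each of them is linked to the summit independently with probability $q$, so whp one is. If $i<J$, keep $\lceil1/q\rceil$ of them, and let $Y(x)$ count those in $B_r(x)$. Since $qY(x)\le2$, a point of $P_{i,m+1}$ at $x$ is linked to one of them with probability at least $qY(x)/3$. The number of linked points is therefore Poisson with mean at least $\rho_{m+1}r/3\ge w_i^\kappa/3$.

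The added vertex itself becomes the summit with probability $o(1)$. Summing over the stages, for large $n$ the vertex $z$ is good with probability at least $1-\eta$, where $\eta=O(w_*^{-\kappa})$ does not depend on $i_0$.

\smallskip\noindent\textbf{Reaching a good vertex.}
Up to an error $O(w_*^{1-\tau})$, we may take $u$ to be a uniformly random light vertex. Reveal the graph induced by the light vertices. By Lemma~\ref{lem:cells}, partition its components of size at least $M$ into cells of size at least $M$ and diameter at most $4M$. Let $A$ be the cell of $u$, or its light component if that has fewer than $M$ vertices.

The heavy neighbours of $A$ form a Poisson process of some total intensity $\lambda(A)$. Put $K=\eta^{-1/2}$, and thin this process to total intensity $\min\{\lambda(A),K\}$. By the Mecke formula, all remaining points are good, except with probability $K\eta=\sqrt\eta$. If $\lambda(A)>K$, some point remains with probability $1-e^{-K}$. If $\lambda(A)\le K$, nothing was removed. So, up to these errors, one of the following holds:
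\begin{enumerate}
\item $A$ has a good neighbour;
\item $A$ is a component of the whole graph and $|A|<M$;
\item $A$ is a cell with $\lambda(A)\le K$.
\end{enumerate}
In case (2), whp $v\notin A$, and we are done.

We show that (3) is unlikely. Let $Y_A(x)$ and $Y_{\calV}(x)$ count the vertices of $A$ and of $\calV$ in $B_1(x)$. Then $Y_A$ has integral $|A|\ge M$. By (P1), $\lambda(A)\le K$ forces the support of $Y_A$ to have volume at most a constant $K'=K'(w_*)$. So at least half of the integral comes from points where $Y_{\calV}\ge Y_A>M/(2K')$. The total size of all such cells is thus at most
\[
2\int Y_{\calV}\,\mathbf 1\{Y_{\calV}>M/(2K')\}\,d\Vol.
\]
Each $Y_{\calV}(x)$ is Poisson with mean one. For large $M$, the expectation of this bound is an arbitrarily small multiple of $n$. Hence we may assume (1).

\smallskip\noindent\textbf{Links become calls.}
A link in a stage $i\ge i_0$ is a real call in its scheduled step unless it is \emph{overloaded}, meaning that the caller's clocks for its neighbours ring more than $L$ times in the window. We exclude this by a union bound over all \emph{itineraries}. An itinerary is a path that starts at $u$, follows at most $4M$ edges through light vertices, moves to a heavy vertex, and then follows links in the order of the stages.

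A link of stage $j$ multiplies the expected number of itineraries by at most $w_j^{2+\gamma}$. So the expected number that end in stage $i$ is $O_{M,w_*}(w_i^{C_0})$, where $C_0$ depends only on $m$ and $\gamma$. Fix such an itinerary, with $i\ge i_0$, and let the caller of its last link have exponent $b$. For large $i_0$, the itinerary has at most $w_i^b$ vertices. By (P2), the caller has a Poisson number of further neighbours, with mean $O(w_i^b)$. Overloading needs $L$ rings besides the one that created the link. Its conditional probability is therefore at most
\[
\E\bigl[(\deg(\text{caller})\cdot w_i^{-b-\eps})^L\bigr]=O_L(w_i^{-\eps L}).
\]
Take $L\ge(C_0+1)/\eps$. Then the probability that any itinerary has an overloaded link is $O_{M,w_*,L}(\sum_{i\ge i_0}w_i^{-1})$, which is arbitrarily small for large $i_0$.

\smallskip\noindent\textbf{Conclusion.}
We have found a vertex $u'$ within distance $R=4M+1+i_0$ of $u$ such that a rumour known to $u'$ after step $t_0$ reaches the summit by step $t_0+D$. The backward schedule carries it from there to a vertex $v'$ within distance $R$ of $v$, by step $t_0+2D$. The choice of $u'$ and $v'$ uses no clocks of the first $t_0$ steps or of the steps after $t_0+2D$.

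The number and the weights of the vertices within any fixed distance of $u$ or $v$ are bounded in probability. This follows by induction on the distance $j$. Indeed, by (P2) the expected number of paths of length $j$ from $u$ with weights at most $K_1$, followed by an edge to a vertex of weight at least $K_2\ge1$, is $O_{j,K_1}(K_2^{2-\tau})$. So the paths from $u$ to $u'$ and from $v'$ to $v$ have bounded length, and their degrees are bounded in probability. Whp each is traversed within $t_0$ steps. In total, $T(u,v)\le L(2t_0+2D)=O(\log\log n)$.
\end{proof}

\section{Fast regime in arbitrary geometries}\label{sec:fast}

Put $a=\min\{\alpha,\tau\}$ and $\zeta=(\tau-1)(1-1/a)$. The inequality $\tau<\frac{\tau-1}{\tau-2}$ is equivalent to $\tau<\varphi+1$. So the assumption of Theorem~\ref{thm:fast} says exactly that $\zeta<1$. Set
\[
\eps=\frac{1-\zeta}{10},\qquad\ell=(\log n)^{2/(3-\tau)},\qquad r_0=\ell^2,\qquad s_0=(\log n)^{C_1},\qquad J=\Bigl\lceil\frac{\log\log n}{\log(1+\eps)}\Bigr\rceil+1,
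\]
where $C_1$ is a large constant. Put each vertex into layer $0$ with probability $1/2$, and otherwise into one of the layers $1,\dots,2J$, uniformly at random. An \emph{anchor} is a vertex of class $\ell$ in layer $0$. In this section, a vertex is \emph{light} if its weight is less than $\ell$. The \emph{shadow} of a vertex set $A$ is $\sh(A)=\bigcup_{v\in A}B_{r_0}(x_v)$.

Write $\xi_e=\eta_e/c(e)$, where the $\eta_e$ are standard exponential variables independent of the graph. Call an edge $e=uv$ with $W_u\le W_v$ \emph{cheap} if $W_u\le s_0^2$ or $\eta_e\le1/W_u$. In particular, all edges at anchors and at light vertices are cheap. Whp $\deg(v)\le W_v\log^2n$ for all vertices, by (P2), and $\eta_e\le\log^2n$ for all edges. Then every cheap edge has $\xi_e\le s_0^2\log^4n$. By Lemma~\ref{lem:poisson}, it suffices to join all vertices of large components by cheap paths of polylogarithmic length.

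\begin{lemma}\label{lem:local}
Whp the following statements hold.
\begin{enumerate}
\item[(a)] Every set $A$ of anchors, and every set $A$ of light vertices, has $\Vol\sh(A)\ge|A|/3$. The shadow of the set of all anchors misses a volume of at most one.
\item[(b)] Every anchor reaches at least $s_0$ anchors by cheap paths of length $R_0=O(\log s_0)$ in layer $0$.
\item[(c)] For some $M=(\log n)^{O(1)}$, every vertex in a component of size more than $M$ reaches an anchor by a cheap path of length at most $M+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $r_0\ell^{1-\tau}=\log^2n$. So, except with probability $e^{-\Omega(\log^2n)}$, a given ball $B_{r_0}(x)$ contains an anchor and at most $2r_0$ vertices. By Fubini's theorem and Markov's inequality, whp the exceptional centres $x$ have volume at most one. Integrating the number of vertices of $A$ in $B_{r_0}(x)$ over the other centres gives $|A|(r_0-1)\le2r_0\Vol\sh(A)$.

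(b) By (P2) and a union bound, whp every vertex of weight $w\in[\ell,s_0^2]$ has a neighbour of class $2w$ in layer $0$. Indeed, the expected number is $\Omega(w^{3-\tau})=\Omega(\log^2n)$. Likewise, every vertex of weight at least $s_0^2$ has at least $s_0$ anchors as neighbours, since the expected number is $\Omega(s_0^2\ell^{2-\tau})$. Double the weight until it exceeds $s_0^2$, and then take one more edge.

(c) In the same way, whp every vertex that is not light has an anchor as a neighbour. Now reveal the graph induced by the light vertices. For each vertex in a light component of size at least $M$, fix a connected set $A$ of $M$ light vertices that contains it. By (a) for light sets and (P1), the number of anchors adjacent to $A$ is Poisson with mean $\Omega(M\ell^{1-\tau}r_0^{-\alpha})$. For a suitable $M$ this exceeds $\log^2n$, so whp all these sets have such a neighbour. A smaller light component that lies in a component of size more than $M$ has a neighbour that is not light.
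\end{proof}

For $0\le i<J$, an \emph{$i$-bridge} is a cheap path of three edges between two anchors whose inner vertices lie in the layers $2i+1$ and $2i+2$. We allow the two anchors to coincide.

\begin{lemma}\label{lem:bridge}
Condition on the layers $0,\dots,2i$ and the cheap edges among them. Let $A,A'$ be sets of anchors, let $1\le r\le n$, and put
\[
I=\int_{\sh(A)}\Vol\bigl(\sh(A')\cap B_r(x)\bigr)\,d\Vol(x),\qquad\nu=\frac{I\,r^{-1-\zeta}}{(\log n)^{C_2}}.
\]
For a suitable constant $C_2$ that does not depend on $C_1$, the probability that there is no $i$-bridge from $A$ to $A'$ is at most $(3/4)^{\lfloor\sqrt\nu\rfloor}$.
\end{lemma}
\begin{proof}
Let $w'=r^{1-1/a}$. Let $w=r^{1/\tau}$ if $a=\tau$, and $w=1$ otherwise. Then $w\le w'$. By (P1), a vertex in the shadow of a set has a neighbour in that set with probability at least $\theta_1r_0^{-\alpha}$. So the neighbours of $A$ of class $w$ in layer $2i+1$ contain a Poisson process on $\sh(A)$ of density $\rho=\kappa w^{1-\tau}$. Here $\kappa\le1$ is a fixed negative power of $\log n$. Similarly, the neighbours of $A'$ of class $w'$ in layer $2i+2$ contain an independent Poisson process on $\sh(A')$ of density $\rho'=\kappa r^{-\zeta}\le\rho$.

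Two such vertices at $x$ and $y\in B_r(x)$ are joined by a cheap edge with probability at least
\[
\theta_1\min\{1,ww'/r\}^\alpha\cdot\frac1{4w}=\frac{\theta_1w^{\tau-1}}{4r}=:q.
\]
Thin these edges so that the probability is exactly $q$. Their expected number is $\rho\rho'qI\ge\nu$, and we have $\rho'rq\le\rho rq\le1$.

We may assume $\nu\ge1$. Split both processes at random into $\lfloor\sqrt\nu\rfloor$ parts of equal density, and pair up the parts. In each pair, the number $N$ of edges has mean at least one. Two edges are disjoint, equal, or share one endpoint, so
\[
\E[N^2]\le\E[N]^2+\E[N](1+\rho rq+\rho'rq)\le4\,\E[N]^2.
\]
Thus each pair yields a bridge with probability at least $1/4$, independently of the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Condition on layer $0$. Assume that it has at most $n$ anchors, and that it satisfies Lemma~\ref{lem:local}(b) and the statements about anchors in Lemma~\ref{lem:local}(a). Put $s_{i+1}=s_i^{1+\eps}$ and $R_{i+1}=8R_i+3$. Our induction hypothesis is that every anchor reaches at least $s_i$ anchors by cheap paths of length at most $R_i$ in the layers $0,\dots,2i$. It holds for $i=0$. Given the hypothesis for $i$, write $s=s_i$. By Lemma~\ref{lem:cells}, partition the anchors into cells of size at least $s$ and of diameter at most $4R_i$ with respect to these paths.

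Suppose first that $s\le n^{1-3\eps}$. Let $A$ be a cell, let $U$ be a union of cells with $|U|<s^{1+\eps}$, and let $A'$ be the set of anchors outside $U$. Take $r=s^{1+2\eps}\le n$. The complement of $\sh(A')$ has volume at most $|U|r_0+1\le r/2$. Hence $I\ge sr/6$ in Lemma~\ref{lem:bridge}, and
\[
\nu\ge\frac{s^{1-\zeta(1+2\eps)}}{6(\log n)^{C_2}}\ge s^{6\eps}
\]
if $C_1$ is large. The set $U$ has fewer than $s^\eps$ cells, so there are at most $(2n)^{s^\eps+1}$ pairs $(A,U)$. By a union bound, with probability $1-n^{-\omega(1)}$ every such pair has an $i$-bridge from $A$ to an anchor outside $U$.

On this event, the cells that are reached by $i$-bridges from any given cell $A$ contain at least $s^{1+\eps}$ anchors in total. Otherwise their union would be an admissible $U$. These anchors are within distance $8R_i+3$ of every anchor in $A$. This proves the hypothesis for $i+1$.

For some $i<J$ we reach $s>n^{1-3\eps}$. Apply Lemma~\ref{lem:bridge} to two cells, with $r=n$. Then $I\ge s^2/9$, and so $\nu\ge n^{1-\zeta-6\eps-o(1)}\ge n^{3\eps}$. Hence whp any two cells are joined by an $i$-bridge. Any two anchors are then joined by a cheap path of length at most $R_J=O(8^JR_0)=(\log n)^{O(1)}$.

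By Lemma~\ref{lem:local}(c), whp any two vertices in components of size more than $M$ are joined by a cheap path of polylogarithmic length. So there is at most one such component, and its $d_\xi$-diameter is polylogarithmic. Lemma~\ref{lem:poisson}, applied to this component with $\beta=\Theta(\log n)$, completes the proof.
\end{proof}

\end{document}
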